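\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Generic solutions of differential equations over the algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible algebraic partial differential equation over $\Qbar$, in at least two independent variables, has a generic solution given by convergent power series with coefficients in a number field. For arbitrary systems we show that, in Seidenberg's embedding theorem, all Taylor coefficients can be taken in one finitely generated extension of the ground field, and we bound its transcendence degree. The question of when algebraic coefficients suffice is shown to be equivalent to a question on foliations of algebraic varieties, which we leave open.
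\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a countable algebraically closed field of characteristic $0$; the main example is $\Qbar$. By a \emph{differential domain} we mean a $k$-algebra $R$ without zero divisors, equipped with commuting $k$-linear derivations $\partial_1,\dots,\partial_m$, and generated by finitely many elements together with all their derivatives. For a ring $F$ we write $F[[t]]:=F[[t_1,\dots,t_m]]$, with $\partial_j$ acting as $\partial/\partial t_j$. We study the following problem.

\begin{question}
\label{main question}
Let $R$ be a differential domain such that the field of constants of $\Frac(R)$ is $k$. Is there an embedding of differential $k$-algebras $R\lra k[[t]]$?
\end{question}

If $R$ is presented by a system of differential equations, then such an embedding is a \emph{generic solution}: it satisfies no algebraic differential equation other than those which hold in $R$. The hypothesis on the constants is necessary. Our first result answers Question~\ref{main question} for one partial differential equation. The general component of an equation is recalled in Fact~\ref{general component}.

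\begin{theorem}
\label{one equation}
Let $m\ge 2$, let $P$ be an irreducible differential polynomial in the unknowns $u_1,\dots,u_p$ with coefficients in $\Qbar(z_1,\dots,z_m)$, and let $\fP$ be its general component. Then there exist a number field $K\subset\C$, a point $a\in K^m$, and convergent power series $f_1,\dots,f_p\in K[[z-a]]$ such that the ideal of all differential polynomials over $\Qbar(z_1,\dots,z_m)$ vanishing at $(f_1,\dots,f_p)$ is exactly $\fP$.
\end{theorem}

Question~\ref{main question} has two origins. The first is the theorem of Seidenberg \cite{Seidenberg} that a finitely generated differential field of characteristic $0$ is isomorphic to a field of meromorphic functions. The classical construction gives algebraically independent values to all the free Taylor coefficients. For a partial differential equation there are usually infinitely many of these, so the coefficients generate a field of infinite transcendence degree. The field of coefficients can matter: Denef and Lipshitz \cite{DL} found a system over $\Q$ which has power series solutions at the origin over $\C$, but none over $\Qbar$.

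The second origin is the differential Dixmier--Moeglin equivalence. In its language, Question~\ref{main question} asks whether rational differential ideals are primitive. For affine algebras over $\C$ this is known (see \cite{BLLM}), because a complex variety is not a countable union of proper subvarieties. That argument says nothing over $\Qbar$.

To state our result for systems, let $L:=\Frac(R)$. The derivations act on $\Omega_{L/k}$ by $\partial_j(a\,db)=\partial_j(a)\,db+a\,d(\partial_jb)$. Consider the finite dimensional $L$-subspaces of $\Omega_{L/k}$ which are stable under every $\partial_j$ and whose elements $\omega$ satisfy $\omega(\partial_1)=\dots=\omega(\partial_m)=0$. We let $H$ be their sum, and we put $r(R):=\dim_LH$. This number is finite (Lemma~\ref{c and r}), even when $\trdeg_kL$ is infinite.

\begin{theorem}
\label{general theorem}
For every differential domain $R$ there exist a finitely generated field extension $F/k$ with $\trdeg_kF\le r(R)$ and an embedding of differential $k$-algebras $R\lra F[[t]]$. If the field of constants of $\Frac(R)$ is $k$, then one can take
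$$\trdeg_kF\le\max\{r(R)-1,0\}.$$
In both cases the series can be chosen to converge under every embedding of $F$ into $\C$.
\end{theorem}

Thus Question~\ref{main question} has a positive answer when $r(R)\le 1$. We do not answer it when $r(R)\ge2$. We do show that everything which remains is finite dimensional. A \emph{first integral} of a set of derivations of a domain $B$ is an element of $\Frac(B)\setminus k$ killed by all of them.

\begin{theorem}
\label{equivalence}
Fix $m\ge1$. The following statements are equivalent:
\begin{enumerate}
\item[(1)] Question~\ref{main question} has a positive answer for all differential domains with $m$ derivations.
\item[(2)] If $B$ is a domain of finite type over $k$ and $\cD$ is a finite set of $k$-derivations of $B$ with no first integral, then some maximal ideal of $B$ contains no nonzero $\cD$-stable prime ideal.
\end{enumerate}
In particular, the truth of {\rm(1)} does not depend on $m$.
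\end{theorem}

Statement (2) says that an algebraic foliation without first integrals has a Zariski dense leaf through a $k$-point. It is the counterpart for foliations of the Zariski dense orbit conjecture for rational maps. The bound $r(R)-1$ in Theorem~\ref{general theorem} is parallel to the bound on the transcendence degree obtained for that conjecture in \cite{BGR}, and it also comes from the finiteness of the set of invariant hypersurfaces.

We now describe the proof. After a localization, $R$ is a polynomial ring $B[y_1,y_2,\dots]$ over an algebra $B$ of finite type; this is a known consequence of the Ritt--Kolchin theory (see for example \cite{Pogudin}). We assign rational values to the $y_i$ in stages, and at each stage we make one more differential polynomial nonzero on the solution. The process can be blocked only by a differential prime ideal of finite codimension, much as cylinders are opposed to thin subsets in the theory of arc spaces. The main point is that, for a suitable $B$, every such ideal is extended from $B$. It then defines an invariant subvariety for one fixed foliation of $\Spec(B)$, whose codimension is at most $r(R)$. So only the first choice, that of a point of $\Spec(B)$, requires care.

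The paper is organized as follows. Section~\ref{rankings} deals with rankings, and Section~\ref{facts} collects the results which we quote. In Section~\ref{reductions} we reduce to finite dimension, and in Section~\ref{auxiliary} we study the resulting foliation. Theorem~\ref{one equation} is proven in Section~\ref{one section}, and Theorems~\ref{general theorem} and \ref{equivalence} in Section~\ref{many section}.

\section{General results regarding rankings}
\label{rankings}

Let $\Theta$ be the set of operators $\theta=\partial_1^{e_1}\cdots\partial_m^{e_m}$. A \emph{derivative} is a symbol $\theta u_i$ with $1\le i\le p$, and its \emph{order} is $e_1+\dots+e_m$. We rank the derivatives by the lexicographic order on
$$(e_1+\dots+e_m,\,e_1,\dots,e_m,\,i).$$
Each derivative has finitely many predecessors, $w<\partial_jw$, and $w<w'$ implies $\partial_jw<\partial_jw'$.

\begin{lemma}
\label{Dickson}
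Let $\Pi$ be a set of derivatives which is stable under $\Theta$. Then $\Pi=\Theta v_1\cup\dots\cup\Theta v_\ell$ for finitely many $v_1,\dots,v_\ell$, none of which is a derivative of another. Moreover, for all but finitely many $w\notin\Pi$, the set $\Theta w\setminus\Pi$ is infinite.
\end{lemma}

\begin{proof}
The first statement is Dickson's lemma. Let $e$ bound all the exponents occurring in $v_1,\dots,v_\ell$. Apart from finitely many exceptions, a derivative $w$ involves some $\partial_j$ with exponent at least $e$. For such $w$ and $j$, the relation $\partial_j^nw\in\Theta v_a$ implies $w\in\Theta v_a$. Hence, if $w\notin\Pi$, then $\partial_j^nw\notin\Pi$ for all $n$.
\end{proof}

Now let $K\subseteq L$ be differential fields of characteristic $0$, with $L$ generated over $K$ by elements $u_1,\dots,u_p$ and their derivatives. We use the same notation for a derivative and for its value in $L$.

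\begin{definition}
A derivative is \emph{parametric} (over $K$) if it is transcendental over the field generated by $K$ and all lower derivatives; otherwise it is \emph{principal}. A parametric derivative $w$ is \emph{free} if infinitely many elements of $\Theta w$ are parametric.
\end{definition}

\begin{lemma}
\label{separant}
Let $v$ be principal. There exists a nonzero $s_v\in K[w\colon w\le v]$ such that
\begin{equation}
\label{solve}
s_v\cdot\theta v\in K[w\colon w<\theta v]\quad\text{for all }\theta\ne1.
\end{equation}
In particular, the set of principal derivatives is stable under $\Theta$, and all but finitely many parametric derivatives are free.
\end{lemma}

\begin{proof}
Let $P_v$ be a nonzero polynomial in one variable, of least degree, with coefficients in $K[w\colon w<v]$ and with $P_v(v)=0$. Then $s_v:=P_v'(v)\ne0$. Applying $\theta$ to $P_v(v)=0$ gives \eqref{solve}. The last assertion follows from Lemma~\ref{Dickson}.
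\end{proof}

The differentials of the parametric derivatives form a basis of $\Omega_{L/K}$. For any derivative $w$, the form $dw$ involves only basis elements $dw'$ with $w'\le w$.

\begin{lemma}
\label{forms}
Let $\omega\in\Omega_{L/K}$ be nonzero, and let $dw$ be the highest basis element occurring in $\omega$. If $w$ is free, then $\omega$ lies in no finite dimensional $L$-subspace stable under $\partial_1,\dots,\partial_m$.
\end{lemma}

\begin{proof}
If $\theta w$ is parametric, then $d(\theta w)$ is the highest basis element occurring in $\theta\omega$. So infinitely many of the forms $\theta\omega$ are linearly independent.
\end{proof}

\section{Differential algebras}
\label{facts}

We refer to \cite{Kolchin, Ritt} for the basic theory. For $\theta=\partial_1^{e_1}\cdots\partial_m^{e_m}$ we write $t^\theta:=\prod t_j^{e_j}$ and $\theta!:=\prod e_j!$. The first fact follows from the Leibniz rule.

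\begin{fact}[Taylor homomorphism]
\label{Taylor}
Let $A$ be a differential $k$-algebra and let $x:A\lra\Lambda$ be a homomorphism of $k$-algebras. Then
$$T_x:A\lra\Lambda[[t]],\qquad T_x(f):=\sum_{\theta\in\Theta}x(\theta f)\frac{t^\theta}{\theta!},$$
is a differential homomorphism. Its kernel is the largest differential ideal contained in $\ker(x)$. Every differential $k$-homomorphism $A\lra\Lambda[[t]]$ has this form.
\end{fact}

For the next result see \cite[Chapter~IV, \S6]{Kolchin}.

\begin{fact}[General component]
\label{general component}
Let $P$ be an irreducible differential polynomial over a differential field $K$ of characteristic $0$. Let $v$ be the highest derivative occurring in $P$, and let $S:=\partial P/\partial v$. The set $\fP$ of all $Q$ such that $S^nQ$ lies in the differential ideal generated by $P$, for some $n$, is a prime differential ideal, called the general component of $P$. Modulo $\fP$, the principal derivatives over $K$ are exactly the elements of $\Theta v$.
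\end{fact}

\begin{fact}[Jouanolou, Hrushovski; see {\cite[Theorem~6.1]{BLLM}}]
\label{Jouanolou}
Let $B$ be a domain of finite type over $k$, and let $\cD$ be a finite set of $k$-derivations of $B$ with no first integral. Then $B$ has only finitely many $\cD$-stable prime ideals of height one.
\end{fact}

The reference works over $\C$. To deduce the statement for $k$, embed $k$ into $\C$. Stable primes of height one remain such in $B\otimes_k\C$. A first integral over $\C$ is a pair of linearly independent elements $a,b\in B\otimes_k\C$ with $aD(b)=bD(a)$ for all $D\in\cD$. These are constructible conditions, defined over $k$, on finitely many coordinates of $a$ and $b$, so they also have a solution over $k$.

The last fact is used only for the assertions about convergence (see \cite[Chapter~VIII]{Ritt}).

\begin{fact}[Riquier]
\label{Riquier}
Use the ranking of Section~\ref{rankings}. Let $v_1,\dots,v_\ell$ be derivatives, none a derivative of another, and let $\Pi:=\bigcup_a\Theta v_a$. Let $f\in\C[[t]]^p$ be a formal solution of a system $v_a=g_a$ $(1\le a\le\ell)$. Here $g_a$ is a function of the derivatives $w\notin\Pi$ with $w<v_a$, holomorphic near the values taken by these derivatives of $f$ at $0$. If for each $i$ the series
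$$\sum_{\theta u_i\notin\Pi}(\theta f_i)(0)\frac{t^\theta}{\theta!}$$
converges near $0$, then so does $f$.
\end{fact}

\section{Reductions}
\label{reductions}

Let $R$ be a differential domain with generators $u_1,\dots,u_p$, and let $L:=\Frac(R)$. We apply Section~\ref{rankings} with $K=k$. Let $v_1,\dots,v_\ell$ be the minimal principal derivatives. Choose $N$ which bounds the orders of the $v_a$ and also of all the parametric derivatives which are not free. Let $B_0\subseteq R$ be the $k$-algebra generated by the derivatives of order at most $N$. Fix a nonzero multiple $s\in B_0$ of $s_{v_1}\cdots s_{v_\ell}$, and put
$$B:=B_0[1/s],\qquad A:=R[1/s].$$
Let $y_1<y_2<\cdots$ be the parametric derivatives of order greater than $N$. All of them are free; in particular, this list is either empty or infinite.

\begin{lemma}
\label{polynomial ring}
The ring $A$ is the polynomial ring $B[y_1,y_2,\dots]$. Moreover, let $P\in B[y_1,\dots,y_i]$, and suppose $\theta y_i=y_j$ with $\theta\ne1$. Then
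\begin{equation}
\label{linear}
\theta P-\frac{\partial P}{\partial y_i}\,y_j\in B[y_1,\dots,y_{j-1}].
\end{equation}
\end{lemma}

\begin{proof}
The $y_i$ are algebraically independent over $B$ because they are parametric. A principal derivative of order greater than $N$ equals $\theta v_a$ with $\theta\neq 1$. So \eqref{solve} and induction show that every derivative $w$ lies in $B[y_h\colon y_h\le w]$. This proves the first statement.

Next we expand $\theta P$ by the Leibniz rule. Apart from $(\partial P/\partial y_i)\,\theta y_i$, we get a polynomial in $1/s$ and in derivatives $\theta'w$, where $\theta'$ divides $\theta$, $w\le y_i$, and $(\theta',w)\ne(\theta,y_i)$. All these derivatives are lower than $y_j$, which gives \eqref{linear}.
\end{proof}

For $b\in B$ we write
\begin{equation}
\label{components}
\partial_jb=\sum_\mu D_{j,\mu}(b)\,\mu,
\end{equation}
where $\mu$ runs over the monomials in the $y_i$. Each $D_{j,\mu}$ is a $k$-derivation of $B$. Since $B$ is of finite type, only finitely many of them are nonzero; we call this finite set $\cD$. For an ideal $\fq$ of $B$, the ideal $\fq A$ is differential if and only if $\fq$ is $\cD$-stable. Also, a first integral of $\cD$ is a constant of $L$.

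\begin{definition}
Let $F$ be a field containing $k$. A $k$-homomorphism $B\lra F$ is \emph{good} if its kernel contains no nonzero $\cD$-stable prime ideal.
\end{definition}

The next lemma is the main step.

\begin{lemma}
\label{extended}
Let $\fp$ be a prime differential ideal of $A$. Suppose that, for some $n$, the elements $y_{n+1},y_{n+2},\dots$ are algebraically independent over $k$ modulo $\fp$. Then $\fp=(\fp\cap B)A$.
\end{lemma}

\begin{proof}
Let $\fq:=\fp\cap B$, and assume that there exists $P\in\fp\setminus\fq A$. Then $P\notin B$. We choose $P\in B[y_1,\dots,y_i]$ with $i$ minimal, and then with minimal degree in $y_i$. Let $S:=\partial P/\partial y_i$.

We claim that $S\notin\fp$. Otherwise $S\in\fq A$ by minimality. Since the characteristic is $0$, we then have $P\equiv P|_{y_i=0}$ modulo $\fq A$. So $P|_{y_i=0}\in\fp\setminus\fq A$, which contradicts the choice of $i$.

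Let $J$ be the set of indices $j>i$ such that $y_j\in\Theta y_i$. It is infinite, because $y_i$ is free. Let $j\in J$. Since $\fp$ is differential and $S\notin\fp$, formula \eqref{linear} shows that, modulo $\fp$, the element $y_j$ lies in the fraction field of the image of $B[y_1,\dots,y_{j-1}]$. Therefore the image of $B[y_1,\dots,y_\nu]$ in $A/\fp$ has transcendence degree at most
$$\dim B+\nu-\#\{j\in J\colon j\le\nu\}.$$
By hypothesis this transcendence degree is at least $\nu-n$. For large $\nu$ this is a contradiction.
\end{proof}

\begin{lemma}
\label{construction}
Every good homomorphism $x_0:B\lra F$ extends to a homomorphism $x:A\lra F$ such that $x(y_i)\in\Q\cap[0,1]$ for all $i$, and such that $T_x$ is injective.
\end{lemma}

\begin{proof}
Suppose that values in $\Q\cap[0,1]$ have been assigned to $y_1,\dots,y_n$. Together with $x_0$, they define a homomorphism
$$\pi:A\lra F[y_{n+1},y_{n+2},\dots].$$
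By Fact~\ref{Taylor}, $\fp:=\ker(T_\pi)$ is a prime differential ideal contained in $\ker(\pi)$. So it satisfies the hypothesis of Lemma~\ref{extended}, and $\fp=\fq A$ with $\fq:=\fp\cap B$. The prime $\fq$ is $\cD$-stable and is contained in $\ker(x_0)$. As $x_0$ is good, we get $\fq=0$, and hence $\fp=0$.

Thus for any nonzero $P\in A$ there exists $\theta$ such that the polynomial $\pi(\theta P)$ is nonzero. Since $\Q\cap[0,1]$ is infinite, we can assign values in it to $y_{n+1},\dots,y_{n'}$, for some $n'$, so that $\theta P$ takes a nonzero value in $F$. Then $T_x(P)\ne0$, whatever values are assigned later.

The ring $A$ is countable. We treat its nonzero elements one after another in this way, and we give the value $0$ to any variable which is never assigned.
\end{proof}

\begin{lemma}
\label{convergence}
Let $x$ be as in Lemma~\ref{construction}. The series in $T_x(R)$ converge under every embedding of $F$ into $\C$. If $F=k=\Qbar$, then the coefficients of $T_x(u_1),\dots,T_x(u_p)$ lie in a number field.
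\end{lemma}

\begin{proof}
Embed $F$ into $\C$. We have $x(s_{v_a})\ne0$, because $s$ is a unit of $B$. By the implicit function theorem, near the values prescribed by $x$, the equation $P_{v_a}(v_a)=0$ from the proof of Lemma~\ref{separant} expresses $v_a$ as a holomorphic function of lower derivatives. The same holds for the other principal derivatives, by \eqref{solve}. Substituting successively, we express each $v_a$ as a holomorphic function $g_a$ of lower parametric derivatives. By uniqueness in the formal implicit function theorem, the series $T_x(u_i)$ solve the system $v_a=g_a$. The values of $x$ on the parametric derivatives are bounded, so Fact~\ref{Riquier} applies.

Now let $F=k=\Qbar$. Write each $P_{v_a}(v_a)$ as a polynomial in the derivatives. Let $K$ be a number field containing the coefficients of these $\ell$ polynomials and the values of $x$ on the derivatives of order at most $N$. The relations \eqref{solve} for $v=v_a$ are obtained by differentiating these polynomials, so they have coefficients in $K$. By induction on the ranking, $x(w)\in K$ for every derivative $w$.
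\end{proof}

\section{Auxiliary results}
\label{auxiliary}

It remains to find a good homomorphism. Let $E:=\Frac(B)$, and let $\cF$ be the $E$-span of the Lie algebra generated by $\cD$. It is closed under brackets. We put
$$e:=\dim_E\cF,\qquad c:=\dim B-e.$$
These data do not change if $s$ is replaced by a multiple. So we may assume that $V:=\Spec(B)$ is smooth, and that $\cF$ has a basis $D_1,\dots,D_e$, consisting of iterated brackets of elements of $\cD$, which is linearly independent at every point of $V$. Thus $\cF$ is a nonsingular foliation of $V$ of codimension $c$.

\begin{lemma}
\label{c and r}
We have $c\le r(R)<\infty$.
\end{lemma}

\begin{proof}
All the $y_i$ are free. By Lemma~\ref{forms}, the space $H$ is therefore contained in the span of the $dw$ with $w$ parametric of order at most $N$. Hence $r(R)$ is finite.

Let $M\subseteq\Omega_{E/k}$ be the annihilator of $\cF$; it has dimension $c$. Since $\cF$ is closed under brackets, $M$ is stable under the Lie derivative $\mathcal L_D$ for each $D\in\cD$. Let $\omega\in M$. By \eqref{components} we have $\omega(\partial_j)=\sum_\mu\omega(D_{j,\mu})\mu=0$, and
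$$\partial_j\omega=\sum_\mu\left(\mu\,\mathcal L_{D_{j,\mu}}\omega+\omega(D_{j,\mu})\,d\mu\right)=\sum_\mu\mu\,\mathcal L_{D_{j,\mu}}\omega.$$
So the $c$-dimensional subspace $L\otimes_EM$ of $\Omega_{L/k}$ is contained in $H$.
\end{proof}

\begin{lemma}
\label{transversal}
There exists an irreducible closed subvariety $Y\subseteq V$ of dimension $c$ such that $B\lra k(Y)$ is good. If $c\ge1$ and $\cD$ has no first integral, then there is such a subvariety of dimension $c-1$.
\end{lemma}

\begin{proof}
Let $v\in V(k)$, and let $\widehat{\mathcal O}$ be the completed local ring at $v$. By the formal Frobenius theorem we can write
$$\widehat{\mathcal O}=k[[\xi_1,\dots,\xi_e,\eta_1,\dots,\eta_c]],$$
where the $\partial/\partial\xi_i$ span the same module as $D_1,\dots,D_e$. Let $\fq$ be a $\cD$-stable ideal. Then $\fq\widehat{\mathcal O}$ is stable under the $\partial/\partial\xi_i$. Ideals of $\widehat{\mathcal O}$ are closed, so if $f$ belongs to $\fq\widehat{\mathcal O}$, then so does
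$$f|_{\xi=0}=\sum_\alpha\frac{(-\xi)^\alpha}{\alpha!}\,\frac{\partial^{\alpha} f}{\partial\xi^\alpha}.$$
Applying this to all the $\xi$-derivatives of $f$, we obtain that
\begin{equation}
\label{eta}
\fq\widehat{\mathcal O}\ \text{ is generated by }\ \fq\widehat{\mathcal O}\cap k[[\eta]].
\end{equation}

Choose an irreducible closed subvariety $Y_0$ of dimension $c$ which is smooth and transversal to $\cF$ on a nonempty open subset $U\subseteq Y_0$. For $v\in U(k)$, restriction identifies $k[[\eta]]$ with the completed local ring of $Y_0$ at $v$. By \eqref{eta}, a $\cD$-stable ideal vanishing on $Y_0$ is zero. This proves the first statement.

Now assume that $c\ge1$ and that there is no first integral. By Fact~\ref{Jouanolou} there are finitely many invariant irreducible hypersurfaces in $V$, and we have just seen that none of them contains $Y_0$. Hence there is an irreducible $Y\subset Y_0$ of codimension one which meets $U$ and lies in none of these hypersurfaces. Let $\fq$ be a $\cD$-stable prime vanishing on $Y$, and take $v\in(Y\cap U)(k)$. The ideal $\fq\widehat{\mathcal O}\cap k[[\eta]]$ is contained in the ideal of $Y$ in the completed local ring of $Y_0$, so it has height at most one. By \eqref{eta}, the prime $\fq$ has height at most one. Height one is excluded by the choice of $Y$, and so $\fq=0$.
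\end{proof}

\section{The case of one equation}
\label{one section}

\begin{proof}[Proof of Theorem~\ref{one equation}.]
Let $k:=\Qbar$, and let $L$ be the fraction field of the ring of differential polynomials over $k(z)$ modulo $\fP$. Let $R\subset L$ be the differential domain generated by $z_1,\dots,z_m,u_1,\dots,u_p$. We claim that $r(R)=0$.

We apply Section~\ref{rankings} to the extension $L/k(z)$. By Fact~\ref{general component}, the principal derivatives are the derivatives of a single $v$. Let $w$ be parametric. If $w$ and $v$ are derivatives of different unknowns, then all of $\Theta w$ is parametric. Otherwise, for some $j$, the exponent of $\partial_j$ in $w$ is smaller than its exponent in $v$. Since $m\ge2$, there is an index $h\ne j$, and $\partial_h^nw$ is parametric for all $n$. So every parametric derivative is free.

By Lemma~\ref{forms}, the space $\Omega_{L/k(z)}$ has no nonzero finite dimensional stable subspace. Hence $H$ lies in the kernel of $\Omega_{L/k}\lra\Omega_{L/k(z)}$, which is spanned by $dz_1,\dots,dz_m$. A combination of these forms which vanishes on every $\partial_j$ is zero. Thus $H=0$, as claimed.

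By Lemma~\ref{c and r} we have $c=0$, so Lemma~\ref{transversal} gives a good homomorphism $B\lra k$. Lemma~\ref{construction} then gives an injective differential homomorphism $T_x:R\lra k[[t]]$. It sends $z_j$ to $a_j+t_j$, where $a_j:=x(z_j)$. We let $f_i$ be the series $T_x(u_i)$, written in the variables $t=z-a$. Since $T_x$ is injective, a differential polynomial over $k(z)$ vanishes at $(f_1,\dots,f_p)$ if and only if it belongs to $\fP$. By Lemma~\ref{convergence}, applied to the generators $z_j$ and $u_i$ of $R$, the $f_i$ converge, and the $a_j$ and all the coefficients of the $f_i$ lie in one number field.
\end{proof}

\section{The general case}
\label{many section}

\begin{proof}[Proof of Theorem~\ref{general theorem}.]
Let $Y$ be as in Lemma~\ref{transversal}, and let $F:=k(Y)$. By Lemmas~\ref{construction} and \ref{convergence}, $R$ embeds into $F[[t]]$ by means of series which converge under every embedding of $F$ into $\C$. By Lemma~\ref{c and r}, we have $\trdeg_kF=c\le r(R)$.

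If the field of constants of $L$ is $k$, then $\cD$ has no first integral. In that case Lemma~\ref{transversal} allows us to take $\dim Y=\max\{c-1,0\}$, which is at most $\max\{r(R)-1,0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivalence}.]
Assume (2), and let $R$ be as in Question~\ref{main question}. The set $\cD$ constructed in Section~\ref{reductions} has no first integral. So (2) provides a good homomorphism $B\lra k$, and Lemma~\ref{construction} gives the required embedding.

Conversely, assume (1), and let $B$ and $\cD=\{D_1,\dots,D_q\}$ be as in (2). Let $R$ be the polynomial ring over $B$ in variables $w_{i,n}$, where $1\le i\le q$ and $n\ge0$. We make it a differential domain by setting $\partial_2=\dots=\partial_m=0$ and
$$\partial_1w_{i,n}:=w_{i,n+1},\qquad\partial_1b:=\sum_{i=1}^qw_{i,0}D_i(b)\quad(b\in B).$$

Let $f\in\Frac(R)$ be a constant. Suppose that $f$ depends on some $w_{i,n}$, and take $n$ maximal. Then $\partial_1f$ is of degree one in $w_{i,n+1}$, with coefficient $\partial f/\partial w_{i,n}\ne0$, which is impossible. So $f\in\Frac(B)$. Now $\partial_1f=0$ gives $D_i(f)=0$ for all $i$, and hence $f\in k$.

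By (1) and Fact~\ref{Taylor}, there exists $x:R\lra k$ such that $T_x$ is injective. Let $\fq$ be a $\cD$-stable prime contained in the maximal ideal $B\cap\ker(x)$. Then $\fq R$ is a differential ideal contained in $\ker(x)$, and therefore in $\ker(T_x)=0$. This proves (2).
\end{proof}

\end{document}
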